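\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\Ss}{\mathcal S}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\op}[1]{|#1|_{\mathrm{op}}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Scalar and matrix Muckenhoupt bases]
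{A Muckenhoupt basis that is not a matrix Muckenhoupt basis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a basis of open subsets of the line, each a union of at most
two intervals, whose maximal operator obeys Buckley's bound for all scalar
$A_p$ weights. For every $1<p<\infty$, however, there is a $2\times2$ matrix
$A_p$ weight for which the Christ--Goldberg maximal operator of this basis is
not even of weak type $(p,p)$. This answers a question of Cruz-Uribe and
\c{S}irin. We deduce that Rubio de Francia extrapolation for matrix weights
can fail on a Muckenhoupt basis. In the other direction, we show that every
basis of intervals, and every Muckenhoupt basis of cubes, is a matrix
Muckenhoupt basis. These positive results use a reduction from the approach of Cruz-Uribe and
Sweeting to multiplier weak-type inequalities.
\end{abstract}

\maketitle

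\section{Introduction}

This paper concerns the passage from scalar to matrix weights for maximal
operators defined by a general family of sets. We begin with the background
to the problem. The weight classes that appear are defined in
Section~\ref{section:prelim}.

A \emph{basis} is a collection $\B$ of nonempty, bounded, open subsets of
$\rn$. Writing $\avg{f}_B=|B|^{-1}\int_Bf\,dx$, its maximal operator is
\[ M_\B f(x)=\sup_{B\in\B}\avg{|f|}_B\,\chi_B(x). \]
We call $\B$ a \emph{Muckenhoupt basis} if for each $1<p<\infty$ there is an
increasing function $\Phi_p$ such that
\begin{equation}\label{eqn:muck}
 \|M_\B f\|_{L^p(w)}\le \Phi_p\big([w]_{A_{p,\B}}\big)\|f\|_{L^p(w)},
 \qquad w\in A_{p,\B}.
\end{equation}
The notion is due to P\'erez~\cite{Perez}, following Jawerth~\cite{Jawerth}.
Cubes, rectangles and Zygmund rectangles are the standard examples. Rubio de
Francia extrapolation for scalar weights holds on every Muckenhoupt basis;
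see~\cite{CMP}.

For a matrix weight $W$, the role of $M_\B$ is played by the Christ--Goldberg
maximal operator
\[ M_{W,\B}f(x)=\sup_{B\in\B}\frac{1}{|B|}\int_B
   |W^{\frac1p}(x)W^{-\frac1p}(y)f(y)|\,dy\cdot\chi_B(x). \]
Cruz-Uribe and \c{S}irin~\cite{CSi} call $\B$ a \emph{matrix Muckenhoupt
basis} if $M_{W,\B}$ maps $L^p(\rn,\R^d)$ into $L^p(\rn)$ for all $d\geq1$,
$1<p<\infty$ and $W\in\A_{p,\B}$, with norm controlled by an increasing
function of $[W]_{\A_{p,\B}}$. The basis of all cubes has this property by
the work of Christ and Goldberg~\cite{CG,Goldberg}. Vuorinen~\cite{Vuorinen}
proved it for biparameter rectangles, and it was proved in~\cite{CSi} for any
number of parameters. The definition was made in order to extend the
extrapolation theorem of Bownik and Cruz-Uribe~\cite{BC} beyond cubes. The
following is a special case of the result in~\cite{CSi}.

\begin{theorem}\label{thm:known}
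Let $\B$ be a matrix Muckenhoupt basis and $1<p_0<\infty$. Suppose that a
linear operator $T$ is bounded on $L^{p_0}(W)$ for every $W\in\A_{p_0,\B}$,
with norm controlled by an increasing function of $[W]_{\A_{p_0,\B}}$. Then
$T$ is bounded on $L^p(W)$ for all $1<p<\infty$ and $W\in\A_{p,\B}$.
\end{theorem}

Taking $d=1$ shows that a matrix Muckenhoupt basis is a Muckenhoupt basis.
Whether the converse holds is posed as an open question
in~\cite[Section~1]{CSi}.

\begin{remark}
There was some reason to expect a positive answer. Laukkarinen and
Lorist~\cite{LL} recently showed that a scalar sparse bound always implies a
convex body bound, and so implies matrix weighted estimates. The best known
differences between the two theories in a fixed dimension are of other
kinds. Singular integrals have a larger sharp exponent for matrix
weights~\cite{DPTV,JQWX}, and the universal bound for the weighted dyadic
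maximal operator, in which no $A_p$ condition is assumed, fails for its
convex body analogue~\cite{NPST}.
\end{remark}

\medskip

Our first results show that the answer is negative. We state the scalar and
the matrix halves separately. The scalar half says that the basis satisfies
the same bounds as the basis of all intervals, for which the exponent
in~\eqref{eqn:buckley} was found by Buckley~\cite{Buckley}.

\begin{theorem}\label{thm:scalar}
Let $\B$ be the basis in $\R$ constructed in Section~\ref{section:scalar}.
Each set in $\B$ is a union of at most two intervals. For $1<p<\infty$ and
$w\in A_{p,\B}$,
\begin{equation}\label{eqn:buckley}
 \|M_\B f\|_{L^p(w)}\le C(p)[w]_{A_{p,\B}}^{\frac1{p-1}}\|f\|_{L^p(w)},
\end{equation}
and for $w\in A_{1,\B}$ and $\lambda>0$,
\begin{equation}\label{eqn:weak11}
 w(\{x\in\R: M_\B f(x)>\lambda\})\le
 C[w]_{A_{1,\B}}\frac1\lambda\int_\R|f|w\,dx.
\end{equation}
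\end{theorem}

\begin{theorem}\label{thm:matrix}
Let $\B$ be the same basis. For each $1<p<\infty$ there is a $2\times2$
matrix weight $W\in\A_{p,\B}$ with the following property. For every integer
$L\ge2$ there is $f:\R\to\R^2$ such that $|f|$ is the characteristic function
of an interval of length one and
\[ |\{x\in\R: M_{W,\B}f(x)>\tfrac12\}|\ge L. \]
In particular, $M_{W,\B}$ does not map $L^p(\R,\R^2)$ boundedly into
$L^{p,\infty}(\R)$, and $\B$ is not a matrix Muckenhoupt basis.
\end{theorem}

The example also shows that the hypothesis on $\B$ in
Theorem~\ref{thm:known} cannot be replaced by the scalar one.

\begin{theorem}\label{thm:extrapol}
Let $\B$ be the same basis and let $1<p_0<\infty$. There is a positive linear
operator $T$, acting componentwise on vector-valued functions, such that:
\begin{enumerate}
\item for all $d\ge1$ and all $d\times d$ weights $W\in\A_{p_0,\B}$,
\[ \|Tf\|_{L^{p_0}(W)}\le
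 C(d,p_0)[W]_{\A_{p_0,\B}}^{\frac1{p_0}}\|f\|_{L^{p_0}(W)}; \]
\item for each $1<p<\infty$ with $p\ne p_0$, there is a $2\times2$ weight
$W\in\A_{p,\B}$ such that $T$ is unbounded on $L^p(W)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Adding an identity block to $W$ gives examples in every dimension $d\ge2$.
Some authors define a Muckenhoupt basis without the uniformity
in~\eqref{eqn:muck}. Since Theorem~\ref{thm:scalar} is quantitative and
Theorem~\ref{thm:matrix} concerns a single weight, the answer is negative
under either convention.
\end{remark}

\medskip

Our second set of results identifies the geometric feature that the example
depends on. Fix $0<c\le1$. We say that $\B$ has \emph{width at most $J$, with
constant $c$}, if for each $y\in\rn$ the sets of $\B$ containing $y$ can be
sorted into $J$ classes so that any two sets in the same class satisfy
\[ |B\cap B'|\ge c\min(|B|,|B'|). \]

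\begin{theorem}\label{thm:width}
Let $\B$ be a Muckenhoupt basis of width at most $J$, with constant $c$. For
$1<p<\infty$ and $W\in\A_{p,\B}$,
\[ \|M_{W,\B}f\|_{L^p}\le CJ^{\frac1p}\|f\|_{L^p}, \]
where $C$ depends only on $c$, $d$, $p$, $\Phi_p$, $\Phi_{p'}$ and an upper
bound for $[W]_{\A_{p,\B}}$. For $d\geq 2$ and $c\le\frac12$, the factor
$J^{\frac1p}$ is optimal.
\end{theorem}

\begin{corollary}\label{cor:cubes}
A basis consisting of cubes in $\rn$ is a matrix Muckenhoupt basis if and
only if it is a Muckenhoupt basis. Every basis consisting of intervals in
$\R$ is a matrix Muckenhoupt basis.
\end{corollary}

Thus two intervals is the least possible number in our example. Note that
the weights of a basis of intervals need not satisfy a reverse H\"older
inequality; the basis $\{(0,b):b>0\}$ is an example~\cite{DMO}.

\medskip

Our arguments can be compared with the proof by Cruz-Uribe and Sweeting~\cite{CSw} of the
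multiplier weak-type inequality $M_W:L^p\to L^{p,\infty}$ for cubes. This is
the inequality that fails in Theorem~\ref{thm:matrix}. As
in~\cite{Goldberg,CIMPR}, they insert a reducing matrix $\W_Q$, which leaves
a scalar sparse operator with coefficients $\op{W^{1/p}(x)\W_Q^{-1}}$. They
then discard an exceptional set, and use the reverse H\"older inequality to
exchange weighted measure for Lebesgue measure.

On our basis a similar mechanism works for scalar weights only. The
main sets of the basis overlap heavily and carry no reverse H\"older
inequality of their own, but a part of each inherits one from an auxiliary
interval. This lets us discard an exceptional subset of each main set so that
the remainders are disjoint (Proposition~\ref{prop:exceptional}). The
exceptional sets depend on the weight. For a matrix weight they would also
depend on a direction in $\R^d$, and our weight exploits this. For
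Theorem~\ref{thm:width} we keep the reduction in~\cite{CSw} and replace the
reverse H\"older inequality by an estimate for a counting function.

\begin{remark}
We do not know whether the boundedness of $M_{W,\B}$ for all $2\times2$
weights, or for all weights of some other fixed size, forces $\B$ to be a
matrix Muckenhoupt basis.
\end{remark}

Section~\ref{section:prelim} contains definitions and three standard facts.
We construct the basis and prove Theorem~\ref{thm:scalar} in
Section~\ref{section:scalar}. Theorems~\ref{thm:matrix}
and~\ref{thm:extrapol} are proved in Section~\ref{section:matrix}, and the
positive results in Section~\ref{section:width}.
Appendix~\ref{section:cubes} gives a version of the example in $\rn$ that
contains all cubes.

\section{Preliminaries}
\label{section:prelim}

Functions are defined on $\rn$, and vector-valued functions take values in
$\R^d$. Intervals and cubes are open, and cubes have sides parallel to the
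axes. When we subdivide an interval we ignore the endpoints. The notation
$X\lesssim Y$ means $X\le CY$, with $C$ depending only on the parameters
indicated.

\subsection*{Scalar weights}
A weight is a measurable function $w$ with $0<w<\infty$ almost everywhere,
and $w(E)=\int_Ew\,dx$. The classes $A_{p,\B}$, $1<p<\infty$, and $A_{1,\B}$
are defined by the finiteness of
\[ [w]_{A_{p,\B}}=\sup_{B\in\B}\avg{w}_B\avg{w^{1-p'}}_B^{p-1},\qquad
   [w]_{A_{1,\B}}=\sup_{B\in\B}\frac{\avg{w}_B}{\essinf_Bw}. \]
Let $1<p<\infty$, $w\in A_{p,\B}$ and $\sigma=w^{1-p'}$. Then
$[\sigma]_{A_{p',\B}}=[w]_{A_{p,\B}}^{p'-1}$. If $E\subset B\in\B$, H\"older's
inequality gives
\[ |E|\le w(B)^{\frac1p}\sigma(E)^{\frac1{p'}}
 \le[w]_{A_{p,\B}}^{\frac1p}|B|
 \bigg(\frac{\sigma(E)}{\sigma(B)}\bigg)^{\frac1{p'}}. \]
Hence, with $K=2^{p'}[w]_{A_{p,\B}}^{p'-1}\geq2$,
\begin{equation}\label{eqn:major}
 \sigma(B)\le K\sigma(E)<\infty
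 \qquad\text{whenever } E\subset B\in\B \text{ and } |E|\ge\tfrac12|B|.
\end{equation}

We use the reverse H\"older inequality in the following form for sets. It
goes back to Coifman and Fefferman~\cite{CF}; we include the proof to record
the constant.

\begin{lemma}\label{lemma:rh}
Suppose that $\B$ contains every subinterval of an interval $I$, and that
$\sigma$ satisfies~\eqref{eqn:major}. If $m\geq1$ is an integer, $F\subset I$
and $|F|\le4^{-m}|I|$, then $\sigma(F)\le e^{-m/K}\sigma(I)$.
\end{lemma}

\begin{proof}
Suppose $|F|\le|I|/4$. Among the intervals obtained from $I$ by repeated
bisection, take the maximal ones $I'$ with $|F\cap I'|>|I'|/4$, and let $F^*$
be their union. Then $|F^*|\le4|F|$, and $F\subset F^*$ up to a null set. By
maximality $|F\cap I'|\le|I'|/2$, so~\eqref{eqn:major} with $E=I'\setminus F$
gives $\sigma(F\cap I')\le(1-K^{-1})\sigma(I')$. Thus
$\sigma(F)\le e^{-1/K}\sigma(F^*)$. Now perform this step $m$ times.
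\end{proof}

\subsection*{Scalar operators}
The next lemma is Lerner's proof~\cite{Lerner} of Buckley's theorem.

\begin{lemma}\label{lemma:covering}
Let $\B$ be a basis of intervals in $\R$, or a basis of pairwise disjoint
sets. Then \eqref{eqn:buckley} and~\eqref{eqn:weak11} hold for $\B$.
\end{lemma}

\begin{proof}
We use only that each finite subfamily of $\B$ contains a subfamily with the
same union that covers no point more than twice. This
gives~\eqref{eqn:weak11} with $C=2$, since $\avg{|f|}_B>\lambda$ implies
$w(B)\le[w]_{A_{1,\B}}\lambda^{-1}\int_B|f|w\,dx$. It also shows that for any
weight $\mu$ integrable on the sets of $\B$, the operator
\[ M^\mu g=\sup_{B\in\B}\frac{\chi_B}{\mu(B)}\int_B|g|\mu\,dx \]
is of weak type $(1,1)$ with respect to $\mu$, with constant $2$. By
interpolation it is bounded on $L^r(\mu)$, $1<r<\infty$, with a norm
depending only on $r$. For $x\in B\in\B$ and $\sigma=w^{1-p'}$,
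\[ \avg{|f|}_B^{p-1}
 \le\frac{[w]_{A_{p,\B}}}{w(B)}\int_BM^\sigma(f/\sigma)^{p-1}\,dy
 \le[w]_{A_{p,\B}}M^w\big(M^\sigma(f/\sigma)^{p-1}w^{-1}\big)(x). \]
Take the supremum over $B$ and then the norm in $L^{p'}(w)$. The bounds for
$M^w$ on $L^{p'}(w)$ and for $M^\sigma$ on $L^p(\sigma)$
give~\eqref{eqn:buckley}.
\end{proof}

\subsection*{Matrix weights}
A matrix weight is a measurable function $W$ whose values are symmetric,
positive definite $d\times d$ matrices, and
$\|f\|_{L^p(W)}=\|W^{1/p}f\|_{L^p}$. For $1<p<\infty$ we write
$W\in\A_{p,\B}$ if
\[ [W]_{\A_{p,\B}}=\sup_{B\in\B}\frac1{|B|}\int_B\bigg(\frac1{|B|}\int_B
 \op{W^{\frac1p}(x)W^{-\frac1p}(y)}^{p'}\,dy\bigg)^{\frac p{p'}}dx<\infty, \]
where $\op{\cdot}$ is the operator norm. This is the normalization
of~\cite{CSw}; the weight denoted by $W$ in~\cite{CSi} is our $W^{1/p}$.

\begin{prop}\label{prop:reducing}
Let $W\in\A_{p,\B}$. For each $B\in\B$ there is a symmetric, positive
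definite matrix $\W_B$ such that the functions
\[ \phi_B(x)=\op{W^{\frac1p}(x)\W_B^{-1}},\qquad
   \psi_B(x)=\op{\W_BW^{-\frac1p}(x)},\qquad x\in\rn, \]
satisfy
\begin{equation}\label{eqn:reducing}
 \avg{\phi_B^p}_B^{\frac1p}\le C(d,p),\qquad
 \avg{\psi_B^{p'}}_B^{\frac1{p'}}\le C(d,p)[W]_{\A_{p,\B}}^{\frac1p}.
\end{equation}
Moreover, $\phi_B^p$ and $\psi_B^{-p}$ belong to $A_{p,\B}$, with
characteristics at most $[W]_{\A_{p,\B}}$.
\end{prop}

\begin{proof}
By~\cite{Goldberg} (see~\cite[Section~2]{CSi} for general bases), there are
symmetric, positive definite reducing matrices such that for all
$\xi\in\R^d$,
\[ |\W_B\xi|\approx\avg{|W^{\frac1p}\xi|^p}_B^{\frac1p},\qquad
 |\overline\W_B\xi|\approx\avg{|W^{-\frac1p}\xi|^{p'}}_B^{\frac1{p'}}, \]
and $\op{\overline\W_B\W_B}\lesssim[W]_{\A_{p,\B}}^{1/p}$. Letting $\xi$ run
over the columns of $\W_B^{-1}$ in the first relation, and over those of
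$\W_B$ in the second, gives~\eqref{eqn:reducing}. If $\omega$ is either
$\phi_B$ or $1/\psi_B$, then
$\omega(x)/\omega(y)\le\op{W^{1/p}(x)W^{-1/p}(y)}$, which gives the last
assertion.
\end{proof}

Under the unweighted pairing, the dual of $L^p(W)$ is $L^{p'}(W')$, where
$W'=W^{-p'/p}$. Since $\op{W^{-1/p}(x)W^{1/p}(y)}\le\psi_B(x)\phi_B(y)$, we
see from~\eqref{eqn:reducing} that
\begin{equation}\label{eqn:dual}
 [W']_{\A_{p',\B}}^{\frac1{p'}}\le C(d,p)[W]_{\A_{p,\B}}^{\frac1p}.
\end{equation}

\section{Proof of Theorem~\ref{thm:scalar}}
\label{section:scalar}

We first define the basis, then find the exceptional sets attached to a
scalar weight, and finally prove the two inequalities.

\subsection*{Construction of the basis}
For each integer $L\ge2$ we construct an interval, called the $L$-th
\emph{block}, together with a family of its subsets. The blocks are placed
end to end so as to tile $\R$. We fix $L$ and suppress it from the notation.
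Let
\[ m=L^3,\qquad N=16^m,\qquad \ell_j=4^{N(2L-j)}\quad(0\le j<L). \]
Since $2mL\le4^m$, we have
\begin{equation}\label{eqn:N}
 2mL/N\le4^{-m}.
\end{equation}

A \emph{word} is a sequence $v$ of elements of $\{1,\dots,N\}$ of length
$|v|\le L$; the empty word is allowed. We write $v'\succeq v$ if $v'$ begins
with $v$, and $v'\succ v$ if in addition $v'\neq v$. If $|u|<L$, the
\emph{children} of $u$ are the words $uk$, $1\le k\le N$. Words of length $L$
are called \emph{leaves} and are denoted by $z$.

The block is made up of the following disjoint intervals, placed end to end
in any order.
\begin{itemize}
\item Intervals $Y^0,\dots,Y^L$ of length one. Dividing $Y^i$ repeatedly into
$N$ equal parts gives intervals $Y^i_v$ of length $N^{-|v|}$, with
$Y^i_{uk}\subset Y^i_u$. We write $Y_v=Y^0_v$.

\item For each word $u$ with $|u|=j<L$, an interval
$\Gamma_u=(c_u,c_u+\ell_j)$. It contains the disjoint intervals
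\[ G_{uk}=(c_u+2^{-k}\ell_j,\ c_u+2^{1-k}\ell_j),\qquad 1\le k\le N. \]
We divide each $G_v$ into equal intervals $G_{v,z}$, indexed by the leaves
$z\succeq v$.

\item For each nonempty word $v$, an interval $H_v$ with $|H_v|=|G_v|$.
\end{itemize}
For $v=uk$ with $|u|=j$, and for any leaf $z\succeq v$, we have
\begin{equation}\label{eqn:r}
 r_v:=\frac{|G_v|}{|Y_v|}=\frac{|G_{v,z}|}{|Y_z|}
 =2^{-k}N^{j+1}\ell_j\ge2^{NL}.
\end{equation}
We may therefore divide $H_v$ into two intervals $X_v$ and $X_v'$ with
$|X_v|=|Y_v|$. The intervals $Y^i_z$, $\Gamma_u$, $X_v$ and $X'_v$ are called
\emph{cells}. They tile $\R$, and a bounded set meets only finitely many of
them.

The basis $\B$ is the union of the following six families, each taken over
all blocks. Here $v$ runs over the nonempty words and $1\le i\le L$.
\begin{align*}
 \B_0&:\ \text{the sets } B_v=H_v\cup Y_v;\\
 \B_1&:\ \text{all intervals contained in a cell};\\
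 \B_2&:\ \text{the sets } Y_z^{i-1}\cup Y_z^i \text{ with $i$ odd};\\
 \B_3&:\ \text{the sets } Y_z^{i-1}\cup Y_z^i \text{ with $i$ even};\\
 \B_4&:\ \text{the sets } Y_z^{|v|}\cup G_{v,z}\text{ with } z\succeq v;\\
 \B_5&:\ \text{the sets } G_v\cup H_v.
\end{align*}
Each of $\B_2,\dots,\B_5$ consists of pairwise disjoint sets. So
Lemma~\ref{lemma:covering} applies to $\B_1,\dots,\B_5$, and only $\B_0$ has
to be estimated. The other families are there to restrict the class of
weights.

If $v'\succ v$ then $B_v\cap B_{v'}=Y_{v'}$, and if neither word extends the
other then $B_v$ and $B_{v'}$ are disjoint. In particular, no point lies in
more than $L$ of the sets $B_v$. For $1\le|v|<L$ we have
$\sum_k|G_{vk}|\le\ell_{|v|}\le2^{-N}|G_v|$. Since
$|G_v|\le|B_v|\le2|G_v|$, it follows that
\begin{equation}\label{eqn:packing}
 \sum_{v'\succeq v}|B_{v'}|\le4|B_v|.
\end{equation}

\subsection*{The exceptional sets}
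Let $\sigma$ be a weight that satisfies~\eqref{eqn:major} for this basis with
some $K\ge2$. We work in the $L$-th block and set $\delta=e^{-m/(2K)}$.
Applying~\eqref{eqn:major} to $B_v$ and to $G_v\cup H_v$ gives
\begin{equation}\label{eqn:BG}
 K^{-1}\sigma(G_v)\le\sigma(B_v)\le K^2\sigma(G_v).
\end{equation}

\begin{lemma}\label{lemma:two}
If $v$ is a nonempty word and $F\subset Y_v$ is a union of intervals $Y_z$
with $|F|\le4^{-m}|Y_v|$, then
\begin{equation}\label{eqn:spread}
 \sigma(F)\le K^{L+2}\delta^2\sigma(B_v).
\end{equation}
If $|u|<L$ and $1\le k\le N$, then
\begin{equation}\label{eqn:decay}
 \sum_{k+2m\le l\le N}\sigma(Y_{ul})\le K^4\delta^2\sigma(B_{uk}).
\end{equation}
\end{lemma}

\begin{proof}
Applied to the sets in $\B_2$, $\B_3$ and $\B_4$,
inequality~\eqref{eqn:major} gives
\[ \sigma(Y_z^{i-1})\le K\sigma(Y_z^i),\qquad
   \sigma(Y_z^{|v|})\le K\sigma(G_{v,z}). \]
Hence $\sigma(F)\le K^{L+1}\sigma(\widetilde F)$, where $\widetilde F$ is the
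union of the intervals $G_{v,z}$ with $Y_z\subset F$. By~\eqref{eqn:r},
$|\widetilde F|\le4^{-m}|G_v|$. Lemma~\ref{lemma:rh} gives
$\sigma(\widetilde F)\le\delta^2\sigma(G_v)$, and~\eqref{eqn:spread} follows
from~\eqref{eqn:BG}.

Next let $I=(c_u,c_u+2^{1-k}\ell_{|u|})$. The intervals $G_{ul}$ with
$l\ge k+2m$ lie in $I$ and have total length at most $4^{-m}|I|$, while
$G_{uk}$ is half of $I$. By~\eqref{eqn:BG}, Lemma~\ref{lemma:rh}
and~\eqref{eqn:major},
\[ \sum_{l\ge k+2m}\sigma(Y_{ul})\le K^2\sum_{l\ge k+2m}\sigma(G_{ul})
 \le K^2\delta^2\sigma(I)\le K^3\delta^2\sigma(G_{uk}). \]
One more application of~\eqref{eqn:BG} gives~\eqref{eqn:decay}.
\end{proof}

\begin{prop}\label{prop:exceptional}
There are sets $F_v\subset Y_v$, depending on $\sigma$, such that the sets
$E_v=B_v\setminus F_v$ are pairwise disjoint and
\[ \sigma(F_v)\le\eta_L\,\sigma(B_v),\qquad
 \eta_L=\min\big(1,\,K^{L+5}e^{-L^3/(2K)}\big). \]
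\end{prop}

\begin{proof}
Call a nonempty word $v$ \emph{heavy} if $\sigma(Y_v)>\delta\sigma(B_v)$. If
$v$ is not heavy, let $F_v=Y_v$. If $v$ is heavy, let $F_v$ be the union of
the intervals $Y_{v'}$ over all heavy words $v'\succ v$.

Suppose $v'\succ v$, so that $B_v\cap B_{v'}=Y_{v'}$. This interval equals
$F_{v'}$ if $v'$ is not heavy, and it is contained in $F_v$ if $v'$ is heavy.
So the sets $E_v$ are pairwise disjoint.

Since $F_v\subset B_v$, it remains to prove that
$\sigma(F_v)\le K^{L+5}\delta\sigma(B_v)$. This is clear unless $v$ is heavy.
For each word $u$ that has a heavy child, let $k(u)$ be the least $k$ for
which $uk$ is heavy. Call a child $ul$ of such a word \emph{early} if
$k(u)\le l<k(u)+2m$, and \emph{late} if $l\ge k(u)+2m$. Every heavy word is
early or late. Thus for heavy $v$ we have $F_v\subset F'\cup F''$, where $F'$
and $F''$ are the unions of the intervals $Y_{v'}$ over the early and the
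late words $v'\succ v$, respectively.

The parents of these words are words $u\succeq v$ with $|u|<L$. They have at
most $L$ different lengths, and for each length the intervals $Y_u$ are
disjoint subsets of $Y_v$. Each $u$ has at most $2m$ early children, so
by~\eqref{eqn:N},
\[ |F'|\le\frac{2mL}{N}|Y_v|\le4^{-m}|Y_v|. \]
Hence $\sigma(F')\le K^{L+2}\delta^2\sigma(B_v)$ by~\eqref{eqn:spread}. For
the late children we use~\eqref{eqn:decay} and the fact that $uk(u)$ is
heavy:
\[ \sum_{l\ge k(u)+2m}\sigma(Y_{ul})\le K^4\delta^2\sigma(B_{uk(u)})
 \le K^4\delta\,\sigma(Y_{uk(u)})\le K^4\delta\,\sigma(Y_u). \]
Summing over $u$ gives $\sigma(F'')\le LK^4\delta\sigma(Y_v)$. Since $K\ge2$,
we have $K^{L+2}+LK^4\le K^{L+5}$, and the proof is complete.
\end{proof}

\subsection*{The weighted inequalities}
Let $1<p<\infty$, $w\in A_{p,\B}$, $\sigma=w^{1-p'}$ and
$K=2^{p'}[w]_{A_{p,\B}}^{p'-1}$. We claim that
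\begin{equation}\label{eqn:eta}
 1+L\eta_L^{p-1}\le C(p)K\qquad\text{for all } L\ge2.
\end{equation}
If $L\le K$, this holds because $\eta_L\le1$. If $L>K$, then
$\eta_L\le L^{L+5}e^{-L^2/2}$, which decays faster than any power of $L$.

Write $|f|=g\sigma$, so that $\|f\|_{L^p(w)}=\|g\|_{L^p(\sigma)}$. Split
$B_v$ into $E_v$ and $F_v$ and apply H\"older's inequality on each part. By
Proposition~\ref{prop:exceptional},
\[ \bigg(\int_{B_v}g\sigma\,dx\bigg)^p\le2^p\sigma(B_v)^{p-1}
 \bigg(\int_{E_v}g^p\sigma\,dx+\eta_L^{p-1}\int_{Y_v}g^p\sigma\,dx\bigg). \]
Let $P_L$ denote the $L$-th block. The sets $E_v$ are disjoint and the sets
$Y_v$ overlap at most $L$ times, so the $A_{p,\B}$ condition gives
\begin{align*}
 \int_{P_L}(M_{\B_0}f)^pw\,dx
 &\le\sum_v\frac{w(B_v)}{|B_v|^p}\bigg(\int_{B_v}g\sigma\,dx\bigg)^p\\
 &\le2^p[w]_{A_{p,\B}}\big(1+L\eta_L^{p-1}\big)\int_{P_L}g^p\sigma\,dx.
\end{align*}
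By~\eqref{eqn:eta} the constant is at most $C(p)[w]_{A_{p,\B}}^{p'}$. We sum
over $L$ and take $p$-th roots. Together with Lemma~\ref{lemma:covering} for
$\B_1,\dots,\B_5$, this proves~\eqref{eqn:buckley}.

Now let $w\in A_{1,\B}$ and $\lambda>0$. In the $L$-th block, let $\V$ be the
set of words with $\avg{|f|}_{B_v}>\lambda$. For $s>0$, let $\V_s$ consist of
those $v\in\V$ with $\essinf_{B_v}w>s$. The words of $\V_s$ that extend no
other word of $\V_s$ have disjoint sets $B_v$. Hence, by~\eqref{eqn:packing},
\[ \sum_{v\in\V_s}|B_v|\le\frac4\lambda\int_{P_L\cap\{w>s\}}|f|\,dx. \]
Integrating in $s$, we obtain
\[ \sum_{v\in\V}w(B_v)\le[w]_{A_{1,\B}}\sum_{v\in\V}|B_v|\essinf_{B_v}w
 \le[w]_{A_{1,\B}}\frac4\lambda\int_{P_L}|f|w\,dx. \]
Summing over $L$ and using Lemma~\ref{lemma:covering} again
proves~\eqref{eqn:weak11}. \qed

\section{Proof of Theorems~\ref{thm:matrix} and~\ref{thm:extrapol}}
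\label{section:matrix}

We keep the notation of Section~\ref{section:scalar}. Both theorems follow
from a lower bound for the linear operators
\[ T_Lg=\sum_v\avg{g}_{B_v}\chi_{H_v}, \]
where $v$ runs over the nonempty words of the $L$-th block. Our weight is
built from triangular matrices, a device familiar from the theory of
commutators; see Bloom~\cite{Bloom} and Isralowitz, Pott and
Treil~\cite{IPT}.

\subsection*{Proof of Theorem~\ref{thm:matrix}}
Fix $p$ and let $t=2^{-1/p'}$. In the $L$-th block put
\[ \kappa=t^{-NL},\qquad
 \beta_j=\big(2^{Nj}N^{j+1}\ell_j\big)^{\frac1{p'}}\quad(0\le j<L), \]
and define numbers $b_v$ by $b_\emptyset=0$ and $b_{uk}=b_u+t^{N|u|+k}$. For
a leaf $z$, and for a word $u$ with $|u|=j<L$, let
\[ A_z=\begin{pmatrix}1&0\\-\kappa b_z&\kappa\end{pmatrix},\qquad
   A_u=\begin{pmatrix}\kappa&0\\-\beta_jb_u&\beta_j\end{pmatrix}. \]
Define a matrix function, constant on each cell, by
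\[ A(x)=\begin{cases}
 A_z,& x\in Y_z^i,\ 0\le i\le L,\\
 A_u,& x\in\Gamma_u\ \text{ or }\ x\in X'_{uk},\\
 r_{uk}^{1/p}A_u,& x\in X_{uk},
 \end{cases} \]
and let $W=(A^{\mathsf T}A)^{p/2}$. Then $|W^{1/p}(x)\xi|=|A(x)\xi|$ for all
$\xi\in\R^2$, and consequently
\[ \op{W^{\frac1p}(x)W^{-\frac1p}(y)}=\op{A(x)A(y)^{-1}}. \]

Fix $v=uk$ with $|u|=j$, and a leaf $z\succeq v$. The difference $b_z-b_u$ is
a sum of distinct integer powers of $t$, of which the largest is $t^{Nj+k}$.
By~\eqref{eqn:r}, $\beta_jt^{Nj+k}=r_v^{1/p'}$. Therefore
\begin{equation}\label{eqn:b}
 r_v^{\frac1{p'}}\le\beta_j(b_z-b_u)\le\frac{r_v^{1/p'}}{1-t},
 \qquad 0<b_z-b_u\le\frac1{1-t}.
\end{equation}
Since $r_v\ge2^{NL}$ and $Nj+k\le NL$, we also have
\[ 1\le\kappa\le r_v^{\frac1{p'}}\le\beta_j\le\kappa\,r_v^{\frac1{p'}}. \]
Direct multiplication gives
\[ A_uA_z^{-1}=\begin{pmatrix}\kappa&0\\
      \beta_j(b_z-b_u)&\beta_j/\kappa\end{pmatrix},\qquad
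   A_zA_u^{-1}=\begin{pmatrix}1/\kappa&0\\
      b_u-b_z&\kappa/\beta_j\end{pmatrix}, \]
and so
\begin{equation}\label{eqn:products}
 \op{A_uA_z^{-1}}^{p'}\le C(p)\,r_v,\qquad \op{A_zA_u^{-1}}\le C(p).
\end{equation}

We now check that $[W]_{\A_{p,\B}}\le C(p)$. It is enough to find for each
$B\in\B$ an invertible matrix $A_B$ such that
\begin{equation}\label{eqn:center}
 \frac1{|B|}\int_B\op{A(x)A_B^{-1}}^p\,dx
 +\frac1{|B|}\int_B\op{A_BA(y)^{-1}}^{p'}\,dy\le C(p).
\end{equation}
On a set in $\B_1$, $\B_2$ or $\B_3$ the function $A$ is constant, and we let
$A_B$ be its value. Any other set $B$ is one of $B_v$,
$Y_z^{|v|}\cup G_{v,z}$ or $G_v\cup H_v$, with $v=uk$, and we let $A_B=A_u$.
Then $A=A_B$ on $B$, except on $X_v$, $Y_v$ or $Y_z^{|v|}$. By~\eqref{eqn:r},
whichever of these occur make up at most a fraction $2/r_v$ of $B$. There
both integrands in~\eqref{eqn:center} are at most $C(p)r_v$,
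by~\eqref{eqn:products} and the definition of $A$ on $X_v$. This
proves~\eqref{eqn:center}.

For the lower bound, let $g=(1,b_z)^{\mathsf T}$ on each interval $Y_z$ of
the $L$-th block, and let $g=0$ elsewhere. Put $f=W^{1/p}g$. On $Y_z$ we have
$A_zg=(1,0)^{\mathsf T}$, so $|f|=\chi_{Y^0}$ almost everywhere. If $v=uk$
and $z\succeq v$, the second component of $A_ug$ on $Y_z$ is
$\beta_j(b_z-b_u)$. Hence, by~\eqref{eqn:b}, for $x\in X_v$,
\[ M_{W,\B}f(x)\ge|W^{\frac1p}(x)T_Lg(x)|
 =r_v^{\frac1p}\big|\avg{A_ug}_{B_v}\big|
 \ge r_v^{\frac1p}r_v^{\frac1{p'}}\frac{|Y_v|}{|B_v|}
 =\frac{r_v}{1+r_v}>\frac12. \]
The intervals $X_v$ are disjoint, and $\sum_v|X_v|=\sum_v|Y_v|=L$. This
proves the theorem. It also shows that the norm of $T_L$ on $L^p(W)$
satisfies
\begin{equation}\label{eqn:lower}
 \|T_L\|_{L^p(W)\to L^p(W)}\ge\tfrac12L^{\frac1p}.
\end{equation}
\qed

\subsection*{Proof of Theorem~\ref{thm:extrapol}}
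Let $W\in\A_{p,\B}$ be any matrix weight, of any size. The intervals $H_v$
are disjoint, so H\"older's inequality and the definition of $\A_{p,\B}$ give
\begin{align*}
 \|T_Lg\|_{L^p(W)}^p
 &\le\sum_v\int_{B_v}\bigg(\frac1{|B_v|}\int_{B_v}
 \op{W^{\frac1p}(x)W^{-\frac1p}(y)}^{p'}dy\bigg)^{\frac p{p'}}dx\,
 \avg{|W^{\frac1p}g|^p}_{B_v}\\
 &\le[W]_{\A_{p,\B}}\sum_v\int_{B_v}|W^{\frac1p}g|^p\,dy
 \le L\,[W]_{\A_{p,\B}}\int_{P_L}|W^{\frac1p}g|^p\,dy.
\end{align*}
For $1<s<\infty$ let $S_s=\sum_{L\ge2}L^{-1/s}T_L$. The terms act on disjoint
blocks. So if $p\ge s$, then $S_s$ is bounded on $L^p(W)$ for every
$W\in\A_{p,\B}$, with norm at most $[W]_{\A_{p,\B}}^{1/p}$. If $p<s$,
then~\eqref{eqn:lower} shows that $S_s$ is unbounded for the weight in
Theorem~\ref{thm:matrix}.

The adjoint of $S_s$ is the positive operator
\[ S_s^*g=\sum_{L\ge2}L^{-\frac1s}\sum_v\avg{g\chi_{H_v}}_{B_v}\chi_{B_v}. \]
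By duality and~\eqref{eqn:dual}, if $p\le s'$ then $S_s^*$ is bounded on
$L^p(W)$ for every $W\in\A_{p,\B}$, with norm at most
$C(d,p)[W]_{\A_{p,\B}}^{1/p}$. If $p>s'$, it is unbounded for some $2\times2$
weight in $\A_{p,\B}$.

Let $T=S_{p_0}+S_{p_0'}^*$. When $p=p_0$, both terms satisfy the bound
in~(1). When $p\ne p_0$, one term is bounded for every weight in $\A_{p,\B}$
and the other is unbounded for some $2\times2$ weight in this class. This
gives~(2). \qed

\section{Proof of Theorem~\ref{thm:width} and Corollary~\ref{cor:cubes}}
\label{section:width}

In this section $\B$ is an arbitrary Muckenhoupt basis, $W\in\A_{p,\B}$, and
$\W_B$, $\phi_B$, $\psi_B$ are as in Proposition~\ref{prop:reducing}.
Implicit constants may depend on the quantities listed in
Theorem~\ref{thm:width}, but not on $J$. We first deal with the coefficients
$\phi_B$. This step does not involve the width.

\begin{lemma}\label{lemma:coeff}
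If $\F\subset\B$ is finite and $\Omega$ is its union, then
\[ \int_\rn\max_{B\in\F}\phi_B^p\chi_B\,dx\lesssim|\Omega|. \]
\end{lemma}

\begin{proof}
For invertible matrices let $\rho(U,V)=\max(\op{UV^{-1}},\op{VU^{-1}})$, so
that $\log\rho$ satisfies the triangle inequality. We have
$\rho(W^{1/p}(x),\W_B)=\max(\phi_B(x),\psi_B(x))$. By~\eqref{eqn:reducing}
and Chebyshev's inequality, there is $R\lesssim1$ such that this quantity is
at most $R$ on at least half of $B$, for every $B\in\B$.

Choose a maximal collection $B_1,\dots,B_s\in\F$ such that
$\rho(\W_{B_i},\W_{B_j})>2$ for $i\ne j$, and let
\[ Z_i=\{x\in\Omega:\rho(W^{\frac1p}(x),\W_{B_i})\le2R\}. \]
These sets have bounded overlap. Indeed, fix $x$, and for each $i$ with
$x\in Z_i$ let $U_i=\W_{B_i}W^{-1/p}(x)$. Then $U_i$ and $U_i^{-1}$ have norm
at most $2R$, and for $i\ne j$,
\[ 2<\rho(\W_{B_i},\W_{B_j})=\rho(U_i,U_j)\le1+2R\op{U_i-U_j}. \]
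So the $U_i$ are $(2R)^{-1}$-separated points of a ball of radius $2R$ in a
space of dimension $d^2$, and there are at most $C(d,R)$ of them.

For each $B\in\F$ there is $i$ with $\rho(\W_B,\W_{B_i})\le2$. Then
$\phi_B\le2\phi_{B_i}$, and at least half of $B$ lies in $Z_i$, so that
$\chi_B\le2M_\B\chi_{Z_i}$. Applying~\eqref{eqn:muck} with the scalar weights
$\phi_{B_i}^p$, we get
\[ \int_\rn\max_{B\in\F}\phi_B^p\chi_B\,dx
 \le4^p\sum_i\int_\rn(M_\B\chi_{Z_i})^p\phi_{B_i}^p\,dx
 \lesssim\sum_i\int_{Z_i}\phi_{B_i}^p\,dx
 \lesssim|\Omega|. \qedhere \]
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:width}}
Fix $f\in L^p(\rn,\R^d)$. For each $B$, the function
$(x,U)\mapsto\avg{|UW^{-1/p}f|}_B\chi_B(x)$ of a point $x$ and a matrix $U$
is lower semicontinuous. By Lindel\"of's theorem, the supremum of these
functions equals the supremum over a countable subfamily of $\B$. By monotone
convergence, it suffices to bound $M_{W,\F}f$ for a finite family
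$\F\subset\B$. As in~\cite{CSw}, we insert the reducing matrices:
\[ M_{W,\F}f\le\max_{B\in\F}a_B\phi_B\chi_B,\qquad a_B=\avg{\psi_B|f|}_B. \]

Next we pass to a sparse family by the selection of C\'ordoba and
Fefferman~\cite{CoF}. Go through $\F$ in order of decreasing $a_B$. Let $E_B$
be the part of $B$ not covered by the sets already selected, and select $B$
if $|E_B|\ge|B|/2$. Call the selected family $\Ss$. The sets $E_B$,
$B\in\Ss$, are pairwise disjoint.

For $k\in\mathbb Z$, let $\Omega_k$ be the union of the sets $B\in\F$ with
$a_B>2^k$, and let $\Omega_k'$ be the union of those that were selected. Then
$M_\B\chi_{\Omega'_k}\ge\frac12$ on $\Omega_k$, so~\eqref{eqn:muck} with
$w=1$ gives $|\Omega_k|\lesssim|\Omega_k'|$. Applying Lemma~\ref{lemma:coeff}
to each family $\{B\in\F:2^k<a_B\le2^{k+1}\}$, we find that
\begin{equation}\label{eqn:sparse}
 \|M_{W,\F}f\|_{L^p}^p\lesssim\sum_k2^{kp}|\Omega_k|
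 \lesssim\sum_k2^{kp}|\Omega_k'|\lesssim\sum_{B\in\Ss}a_B^p|B|.
\end{equation}

For $B\in\Ss$ define the counting function
\[ n_B=\sum_{B'\in\Ss(B)}\chi_{B'},\qquad
 \Ss(B)=\{B'\in\Ss:|B'\cap B|\ge c|B'|\}. \]
Our substitute for the reverse H\"older inequality is that the second bound
in~\eqref{eqn:reducing} survives multiplication by $n_B$:
\begin{equation}\label{eqn:count}
 \int_\rn(n_B\psi_B)^{p'}\,dx\lesssim|B|.
\end{equation}
To see this, let $h\ge0$. Since $M_\B\chi_B\ge c$ on each $B'\in\Ss(B)$,
\begin{align*}
 \int_\rn n_Bh\,dx
 &\le2\sum_{B'\in\Ss(B)}\avg{h}_{B'}|E_{B'}|
 \le\frac2c\int_\rn M_\B h\,M_\B\chi_B\,dx\\
 &\le\frac2c\|M_\B h\|_{L^p(\psi_B^{-p})}
 \|M_\B\chi_B\|_{L^{p'}(\psi_B^{p'})}
 \lesssim\|h\|_{L^p(\psi_B^{-p})}|B|^{\frac1{p'}}.
\end{align*}
In the last step we used~\eqref{eqn:muck} for $\psi_B^{-p}\in A_{p,\B}$ and
for $\psi_B^{p'}\in A_{p',\B}$, and then~\eqref{eqn:reducing}. Duality
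gives~\eqref{eqn:count}.

Since $n_B\ge1$ on $B$, H\"older's inequality and~\eqref{eqn:count} yield
\begin{equation}\label{eqn:holder}
 a_B^p|B|\le\avg{(n_B\psi_B)^{p'}}_B^{\frac p{p'}}\int_B|f|^pn_B^{-p}\,dy
 \lesssim\int_B|f|^pn_B^{-p}\,dy.
\end{equation}
Fix $y$ and one of the $J$ classes of sets containing $y$. List the members
of $\Ss$ in this class in order of increasing measure. If $B$ is the $i$-th
set in the list, then the first $i$ sets belong to $\Ss(B)$, so $n_B(y)\ge i$.
Therefore
\[ \sum_{B\in\Ss:\,y\in B}n_B(y)^{-p}\le J\sum_{i=1}^\infty i^{-p}. \]
Together with~\eqref{eqn:sparse} and~\eqref{eqn:holder}, this gives
$\|M_{W,\F}f\|_{L^p}^p\lesssim J\|f\|_{L^p}^p$.

For optimality, consider the sets of our example that lie in the $L$-th
block. They form a basis that satisfies~\eqref{eqn:buckley} uniformly in $L$,
since a weight on the block can be extended by $1$. This basis has width at
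most $L+6$, with constant $\frac12$. Indeed, the intervals of $\B_1$ through
a point need two classes (see the next proof), and at most $L+4$ other sets
contain that point. By Section~\ref{section:matrix}, there is a weight with
characteristic at most $C(p)$ for which the Christ--Goldberg maximal operator
has norm at least $\frac12L^{1/p}$. \qed

\subsection*{Proof of Corollary~\ref{cor:cubes}}
Let $Q$ be a cube containing $y$. In each coordinate, choose a direction in
which $Q$ extends from $y$ by at least half of its side length. This sorts
the cubes containing $y$ into $2^n$ classes. Two cubes in the same class
contain a common cube with a vertex at $y$ and half the smaller side length.
So any basis of cubes has width at most $2^n$, with constant $2^{-n}$, and
the first assertion follows from Theorem~\ref{thm:width}. The second follows
from the first and Lemma~\ref{lemma:covering}. \qed

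\appendix

\section{Proof of Theorem~\ref{thm:all-cubes}}
\label{section:cubes}

The basis in Section~\ref{section:scalar} omits most intervals. Here we show
that this is not the cause of the failure, and that the dimension of the
domain plays no role.

\begin{theorem}\label{thm:all-cubes}
For every $n\ge1$ there is a basis $\widetilde\B$ in $\rn$ that contains all
cubes and satisfies \eqref{eqn:buckley} and~\eqref{eqn:weak11}, with
constants depending also on $n$, and has the following property. For each
$1<p<\infty$ there is a $2\times2$ weight
$\widetilde W\in\A_{p,\widetilde\B}$ such that
$M_{\widetilde W,\widetilde\B}$ is not bounded from $L^p(\rn,\R^2)$ to
$L^{p,\infty}(\rn)$.
\end{theorem}

\begin{proof}
We move the cells far apart and let the weight vary slowly between them. Let
$I$ be a cell of the $L$-th block, and let $W$ be the weight of
Section~\ref{section:matrix}. On $I$ we have $W^{1/p}=e^{D_I}$, where $D_I$
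is a symmetric matrix that depends continuously on $p$. Choose
$\Delta_I\ge1$ such that $\op{D_I}\le\Delta_I$ whenever $\max(p,p')\le L$.
Let $s_I$ be the diameter of $I\times(0,1)^{n-1}$, and let
$R_I=s_Ie^{2L\Delta_I}$. Choose points $x_I\in\rn$ such that the balls
$B(x_I,2R_I)$ are pairwise disjoint. Let $\widetilde I$ be the translate of
$I\times(0,1)^{n-1}$ centered at $x_I$. These choices do not depend on $p$.

Translating back and projecting onto the first coordinate defines a measure
preserving map $\pi:\bigcup_I\widetilde I\to\R$. Let $\widetilde\B$ consist
of all cubes and all sets $\pi^{-1}(B)$, $B\in\B$.

For cubes, \eqref{eqn:buckley} is Buckley's theorem and~\eqref{eqn:weak11} is
classical. Preimages retain the covering property used in
Lemma~\ref{lemma:covering}. If $w\in A_{p,\widetilde\B}$, the image of the
measure $w^{1-p'}dx$ under $\pi$ has a density that
satisfies~\eqref{eqn:major} for $\B$, so Proposition~\ref{prop:exceptional}
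applies to it. The proof of Theorem~\ref{thm:scalar} now goes through with
every set replaced by its preimage.

Fix $p$, and let $q=\max(p,p')$ and $\varepsilon=1/(2q)$. For each cell $I$
in a block with $L\ge q$, let
\[ \tau_I(x)=\min\bigg(1,\frac1{2L\Delta_I}\log^+\frac{R_I}{|x-x_I|}\bigg), \]
and put $V=e^{\tau_ID_I}$ on $B(x_I,R_I)$. Let $V$ be the identity matrix
elsewhere, and let $\widetilde W=V^p$. Since $\tau_I=1$ on $\widetilde I$, we
have $\widetilde W=W\circ\pi$ over the blocks with $L\ge q$. Over the other
blocks $\widetilde W$ is the identity. So the $\A_p$ condition on the sets
$\pi^{-1}(B)$, and the failure of the weak-type inequality, follow from
Section~\ref{section:matrix}.

It remains to check the $\A_p$ condition on a cube $Q$. Suppose first that
$Q$ meets at most one of the balls $B(x_I,R_I)$ just used. Then for
$x,y\in Q$,
\[ \op{V(x)V(y)^{-1}}\le e^{\Delta_I|\tau_I(x)-\tau_I(y)|}
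 \le\bigg(\frac{|x-x_I|}{|y-x_I|}\bigg)^\varepsilon
 +\bigg(\frac{|y-x_I|}{|x-x_I|}\bigg)^\varepsilon. \]
The required bound follows, since $|x|^{\pm\varepsilon p}$ are $A_p$ weights
with respect to cubes.

Suppose instead that $Q$ meets at least two of these balls. Then each ball
that it meets has $R_I\le\operatorname{diam}Q$, so all such balls lie in a
fixed dilate of $Q$. On $B(x_I,R_I)$ we have
$\op{V(x)^{\pm1}}^q\le(R_I/|x-x_I|)^{1/2}$, and the average of the right-hand
side over this ball is at most $C(n)$. Since the balls are disjoint,
$\avg{\op{V^{\pm1}}^q}_Q\le C(n)$. This implies the $\A_p$ condition on $Q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bloom}
S.~Bloom, \emph{A commutator theorem and weighted BMO}, Trans. Amer. Math.
Soc. \textbf{292} (1985), 103--122.

\bibitem{BC}
M.~Bownik and D.~Cruz-Uribe, \emph{Extrapolation and factorization of matrix
weights}, arXiv:2210.09443.

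\bibitem{Buckley}
S.~M. Buckley, \emph{Estimates for operator norms on weighted spaces and
reverse Jensen inequalities}, Trans. Amer. Math. Soc. \textbf{340} (1993),
253--272.

\bibitem{CG}
M.~Christ and M.~Goldberg, \emph{Vector $A_2$ weights and a
Hardy--Littlewood maximal function}, Trans. Amer. Math. Soc. \textbf{353}
(2001), 1995--2002.

\bibitem{CF}
R.~R. Coifman and C.~Fefferman, \emph{Weighted norm inequalities for maximal
functions and singular integrals}, Studia Math. \textbf{51} (1974), 241--250.

\bibitem{CoF}
A.~C\'ordoba and R.~Fefferman, \emph{A geometric proof of the strong maximal
theorem}, Ann. of Math. (2) \textbf{102} (1975), 95--100.

\bibitem{CIMPR}
D.~Cruz-Uribe, J.~Isralowitz, K.~Moen, S.~Pott, and I.~P. Rivera-R\'{\i}os,
\emph{Weak endpoint bounds for matrix weights}, Rev. Mat. Iberoam.
\textbf{37} (2021), 1513--1538.

\bibitem{CMP}
D.~Cruz-Uribe, J.~M. Martell, and C.~P\'erez, \emph{Weights, extrapolation
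and the theory of Rubio de Francia}, Operator Theory: Advances and
Applications, vol.~215, Birkh\"auser, Basel, 2011.

\bibitem{CSi}
D.~Cruz-Uribe and F.~\c{S}irin, \emph{Off-diagonal matrix extrapolation for
Muckenhoupt bases}, arXiv:2504.12407.

\bibitem{CSw}
D.~Cruz-Uribe and B.~Sweeting, \emph{Weighted weak-type inequalities for
maximal operators and singular integrals}, arXiv preprint, November 2023.

\bibitem{DPTV}
K.~Domelevo, S.~Petermichl, S.~Treil, and A.~Volberg, \emph{The matrix $A_2$
conjecture fails, i.e. $3/2>1$}, arXiv:2402.06961.

\bibitem{DMO}
J.~Duoandikoetxea, F.~J. Mart\'{\i}n-Reyes, and S.~Ombrosi, \emph{Calder\'on
weights as Muckenhoupt weights}, Indiana Univ. Math. J. \textbf{62} (2013),
891--910.

\bibitem{Goldberg}
M.~Goldberg, \emph{Matrix $A_p$ weights via maximal functions}, Pacific J.
Math. \textbf{211} (2003), 201--220.

\bibitem{IPT}
J.~Isralowitz, S.~Pott, and S.~Treil, \emph{Commutators in the two scalar and
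matrix weighted setting}, arXiv:2001.11182.

\bibitem{Jawerth}
B.~Jawerth, \emph{Weighted inequalities for maximal operators:
linearization, localization and factorization}, Amer. J. Math. \textbf{108}
(1986), 361--414.

\bibitem{JQWX}
Y.~Jiao, X.~Quan, L.~Wu, and G.~Xie, \emph{On the matrix $A_p$ conjecture},
arXiv:2609.14584.

\bibitem{LL}
A.~Laukkarinen and E.~Lorist, \emph{Sparse domination implies convex body
domination}, arXiv:2608.24802.

\bibitem{Lerner}
A.~K. Lerner, \emph{An elementary approach to several results on the
Hardy--Littlewood maximal operator}, Proc. Amer. Math. Soc. \textbf{136}
(2008), 2829--2833.

\bibitem{NPST}
F.~Nazarov, S.~Petermichl, K.~A. \v{S}kreb, and S.~Treil, \emph{The
matrix-weighted dyadic convex body maximal operator is not bounded}, Adv.
Math. \textbf{410} (2022), 108711.

\bibitem{Perez}
C.~P\'erez, \emph{Weighted norm inequalities for general maximal operators},
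Publ. Mat. \textbf{35} (1991), 169--186.

\bibitem{Vuorinen}
E.~Vuorinen, \emph{The strong matrix weighted maximal operator}, Adv. Math.
\textbf{453} (2024), 109847.

\end{thebibliography}

\end{document}
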